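\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
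\newcommand{\vn}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A short proof of the strict comparison principle]{A short proof of the strict comparison principle for operators with couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the strict comparison principle of Della Corte, Fuchs, Kraaij, and Nendel for Hamilton--Jacobi, --Bellman, and --Isaacs equations. The argument is simplified in three ways: (1) The coupling is shown to bound the operators by the $C^2$-norm, so that small perturbations of test functions need not be tracked. (2) The test functions are obtained from a truncated sup-convolution and a single linear tilt. (3) The Hamiltonians are compared for all controls at once, which makes Isaacs' condition unnecessary. Beyond calculus and basic measure theory, we use only Alexandrov's theorem. We also correct two slips in the explicit constants of the original statement, and show by examples that the corrections are needed.
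\end{abstract}

\maketitle

\section{Introduction}

In this work, we revisit the comparison of viscosity sub- and supersolutions to
\begin{equation}\label{eq:HJ}
f-\lambda Hf=h,\qquad \lambda>0,\ h\in C_b(\bR^q),
\end{equation}
where the Hamiltonian has the Isaacs form
\[
Hf(x)=\sup_{\theta_1\in\Theta_1}\inf_{\theta_2\in\Theta_2}\big\{\bA_\theta f(x)+\cB_\theta(x,\nabla f(x))-\cI(x,\theta)\big\},\qquad \theta=(\theta_1,\theta_2).
\]
Here $\cB_\theta$ is convex in the gradient, $\cI$ is a cost, and $\bA_\theta$ is an abstract linear operator, typically the generator of a diffusion with jumps.

The theory of viscosity solutions goes back to \cite{CL83}. Comparison for second-order equations was obtained in \cite{Je88,JLS88} by means of semi-convex approximation and Alexandrov's theorem, and the method was cast as a lemma on semi-continuous functions in \cite{CI90,CIL92}. Non-local versions of that lemma appear in \cite{JK06,BI08}, and couplings of L\'evy measures are used for comparison in \cite{GMS19}.

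Della Corte, Fuchs, Kraaij, and Nendel \cite[Theorem 3.1]{DFKN24} treat local and non-local operators together. They replace any explicit form of $\bA_\theta$ by the existence of a coupling that controls the growth of distances. Given a Lyapunov function, they obtain a \emph{strict} comparison principle, which bounds $u-v$ on a compact set by the data on a larger compact set, up to a small error. Their proof constructs three pairs of optimizers, carries two families of penalizations through the equation with an additional parameter, and uses Whitney's extension theorem and Berge's maximum theorem. The sequel \cite{DFKN25}, on domains with boundary, adapts the same construction.

Our proof of this result, stated as Theorem \ref{th:main} below, simplifies the argument in three ways.

\smallskip
{\bfseries Simplification 1: The coupling controls all perturbations.}
Coupling an arbitrary point $x$ with the origin gives
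\[
|\bA_\theta f(x)|\leq C\vn{f}_{C^2},
\]
uniformly in $\theta$ and locally uniformly in $x$, cf.\ Lemma \ref{lem:C2}. Hence the functions that we insert into the equation and into the coupling need only be close in $C^2$. The penalization families, the parameter that weights them, and the shifted Lyapunov functions all disappear.

\smallskip
{\bfseries Simplification 2: A direct construction of test functions.}
We absorb the Lyapunov function into the solutions and truncate \emph{before} smoothing. The sup-convolutions are then constant outside a compact set, and no cut-off has to be repaired later. One linear tilt produces a maximizer at which they are twice differentiable; no reference maximizer has to be selected or made unique. Smooth test functions come from dividing the Taylor remainder by a squared distance and mollifying the quotient.

\smallskip
{\bfseries Simplification 3: One estimate for all controls.}
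Convexity is used once, in Lemma \ref{lem:lyapunov}, to remove the Lyapunov function. What remains is an inequality that holds for every $\theta$ with the same error, and so passes through $\sup\inf$. We need neither optimal controls nor Isaacs' condition.

\smallskip
The scheme of sup-convolution, tilt, and Alexandrov's theorem is the classical one of \cite{Je88,JLS88,CI90}. From \cite{DFKN24} we take the framework, the weights $1\mp\eps$, the use of translated sup-convolutions as test functions, and the truncation argument in Lemma \ref{lem:lyapunov}. The Lipschitz argument for Jensen's lemma in Appendix \ref{app:jensen} is a variant of the one in \cite{HL13}, which builds on \cite{Sl84}. That a maximum principle yields a $C^2$-bound at a fixed point is familiar from Courr\`ege's theorem \cite{Co65}; the coupling is what makes the bound uniform. No result of these papers is assumed, other than Alexandrov's theorem.

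The explicit constant and compact set printed in \cite[Theorem 3.1]{DFKN24} need two small corrections, cf.\ Remark \ref{rem:constants}. The strict comparison principle itself is unaffected.

\subsection*{Organization of the paper}
Section \ref{sec:setting} fixes the setting, and Section \ref{sec:main} states the theorem. Section \ref{sec:examples}, which is not needed for the proof, contains the examples on the constants. The test functions are built in Section \ref{sec:test}, and the theorem is proved in Section \ref{sec:proof}. The appendices prove the two elementary lemmas used in Section \ref{sec:test}.

\section{Preliminaries and setting}\label{sec:setting}

\subsection{Notation and classical tools}
Let $E=\bR^q$, and let $B_r(x)$ denote the open Euclidean ball. We write $C_\pm(E)$ for the continuous functions that tend to $\pm\infty$ at infinity. As in \cite{DFKN24}, $C_c^\infty(E)$ consists of the smooth functions that are \emph{constant} outside a compact set. The supremum norm is $\vn{\cdot}$, and $\vn{f}_{C^2}$ is the largest of the suprema of $|f|$, $|\nabla f|$, and the operator norm of $D^2f$. We set $(f_1\oplus f_2)(x_1,x_2)=f_1(x_1)+f_2(x_2)$. Maximizers are global unless stated otherwise.

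We fix a function $\rho$ and a vector field $\ell=(\ell_1,\dots,\ell_q)$ with $\rho,\ell_j\in C_c^\infty(E)$ and
\[
\rho(a)=|a|^2,\quad \ell(a)=a\quad\text{if }|a|\leq1,\qquad\qquad \rho(a)\geq1,\quad|\ell(a)|\leq2\quad\text{if }|a|>1.
\]

A \emph{modulus} is a non-decreasing function $\omega\colon[0,\infty)\to[0,\infty)$ with $\omega(t)\to0$ as $t\downarrow0$. A function $F\colon\bR^n\to\bR$ is \emph{semi-convex with constant $\kappa$} if $F+\frac\kappa2|\cdot|^2$ is convex. It is \emph{twice differentiable at $y$} if $F(y+a)=T(a)+o(|a|^2)$ for a polynomial $T$ of degree at most two.

We use two classical facts. By Alexandrov's theorem, a semi-convex function on $\bR^n$ is twice differentiable Lebesgue almost everywhere \cite[Theorem A.2]{CIL92}. A Lipschitz map from a subset of $\bR^n$ into $\bR^n$ sends null sets to null sets.

\subsection{Operators and viscosity solutions}
An \emph{operator} is a map $A\colon\cD(A)\to C(E)$ with $\cD(A)\subseteq C(E)$, and likewise on $E^2$. It is \emph{linear on its domain} if $A(cf+g)=cAf+Ag$ whenever $c\in\bR$ and $f,g,cf+g\in\cD(A)$. It satisfies the \emph{maximum principle} if $Af(x)\leq Ag(x)$ whenever $f,g\in\cD(A)$ and $x$ maximizes $f-g$.

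\begin{definition}[Viscosity sub- and supersolutions]\label{def:viscosity}
Let $\cD(H)\subseteq C_b(E)$. A bounded upper semi-continuous function $u$ is a \emph{subsolution} to \eqref{eq:HJ} if every $f\in\cD(H)$ admits points $x_n$ with
\[
(u-f)(x_n)\to\sup_E(u-f),\qquad \limsup_{n\to\infty}\,(u-\lambda Hf-h)(x_n)\leq0.
\]
A bounded lower semi-continuous function $v$ is a \emph{supersolution} if every $f\in\cD(H)$ admits points $x_n$ with
\[
(v-f)(x_n)\to\inf_E(v-f),\qquad \liminf_{n\to\infty}\,(v-\lambda Hf-h)(x_n)\geq0.
\]
\end{definition}

\subsection{Couplings and semi-monotone operators}
For $\bfx=(x_1,y_1,y_2,x_2)\in E^4$, let
\begin{align*}
\sigma(\bfx)&:=|x_1-y_1|+|y_1-y_2|+|y_2-x_2|,\\
\Delta_\bfx(a_1,a_2)&:=\tfrac12\big|(a_1-x_1+y_1)-(a_2-x_2+y_2)\big|^2.
\end{align*}
In the notation of \cite{DFKN24}, $\Delta_\bfx=\frac12d^2_{x_1-y_1,\,x_2-y_2}$. In the next two definitions, $\omega_K$ is a modulus for each compact set $K\subseteq E$.

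\begin{definition}[Controlled growth coupling]
Let $A$ and $\widehat A$ be operators on $E$ and $E^2$, both linear on their domains. We call $\widehat A$ a \emph{controlled growth coupling} of $A$ with moduli $\omega_K$ if
\begin{enumerate}[(a)]
\item $\widehat A$ satisfies the maximum principle;
\item for $f_1,f_2\in\cD(A)$, we have $f_1\oplus f_2\in\cD(\widehat A)$ and $\widehat A(f_1\oplus f_2)=Af_1\oplus Af_2$;
\item for $\alpha>1$, $K$ compact, and $\bfx\in K^4$, we have $\alpha\Delta_\bfx\in\cD(\widehat A)$ and
\[
\widehat A(\alpha\Delta_\bfx)(x_1,x_2)\leq\omega_K\big(\alpha\sigma(\bfx)^2+\sigma(\bfx)\big).
\]
\end{enumerate}
\end{definition}

We use couplings only through the following immediate consequence. If $g_1,g_2\in\cD(A)$, $\alpha>1$, $\bfx\in K^4$, and $(x_1,x_2)$ maximizes $g_1\oplus g_2-\alpha\Delta_\bfx$, then
\begin{equation}\label{eq:coupling}
Ag_1(x_1)+Ag_2(x_2)\leq\omega_K\big(\alpha\sigma(\bfx)^2+\sigma(\bfx)\big).
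\end{equation}

\begin{definition}[Convex semi-monotone operator]
An operator $Bf(x)=\cB(x,\nabla f(x))$, defined on a set of differentiable functions, is \emph{convex semi-monotone} with moduli $\omega_K$ if $\cB$ is continuous, convex in its second argument, and, for $\alpha>1$, $K$ compact, and $x,x'\in K$,
\begin{equation}\label{eq:monotone}
\cB(x,\alpha(x-x'))-\cB(x',\alpha(x-x'))\leq\omega_K\big(\alpha|x-x'|^2+|x-x'|\big).
\end{equation}
\end{definition}

These are \cite[Definitions 2.5--2.10]{DFKN24}, with the points quantified as they are used in the proofs there.

\section{Assumptions and main result}\label{sec:main}

Let $\Theta=\Theta_1\times\Theta_2$ be a product of non-empty compact metric spaces, and let $\cI\colon E\times\Theta\to(-\infty,\infty]$. We consider an operator $\bH$ of the form
\[
\bH f=\sup_{\theta_1\in\Theta_1}\inf_{\theta_2\in\Theta_2}\bL_\theta f,\qquad \bL_\theta f:=\bA_\theta f+\bB_\theta f-\cI(\cdot,\theta),
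\]
whose domain is contained in the domains of all $\bA_\theta$ and $\bB_\theta$. Its restriction to bounded functions is denoted by $H$.

\begin{theorem}[Strict comparison principle]\label{th:main}
Suppose that, for moduli $\omega_K$ not depending on $\theta\in\Theta$,
\begin{enumerate}[(a)]
\item $\bA_\theta$ is linear on its domain and has a controlled growth coupling;
\item $\bB_\theta f(x)=\cB_\theta(x,\nabla f(x))$ is convex semi-monotone;
\item $\cI(x',\theta)\leq\cI(x,\theta)+\omega_K(|x-x'|)$ for $K$ compact and $x,x'\in K$;
\item there is a function $V\in\cD(\bH)\cap C_+(E)$ with $V\geq0$ and
\[
c_V:=\sup_{x\in E}\sup_{\theta\in\Theta}\bL_\theta V(x)<\infty.
\]
\end{enumerate}
Let the technical Assumptions \ref{ass:domain} and \ref{ass:continuity} below hold. Let $\lambda>0$ and $h_1,h_2\in C_b(E)$, and let $u$ be a subsolution to $f-\lambda Hf=h_1$ and $v$ a supersolution to $f-\lambda Hf=h_2$. Then, for every non-empty compact set $K\subseteq E$ and $\eps\in(0,1)$,
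\begin{equation}\label{eq:main}
\sup_K(u-v)\leq\eps C_\eps+\sup_{\widehat K_\eps}(h_1-h_2),
\end{equation}
where
\begin{align*}
\widehat K_\eps&:=\Big\{V\leq\frac{(1+\eps)\vn u+(1-\eps)\vn v}{\eps}+\sup_KV\Big\},\\
C_\eps&:=\frac{2}{1-\eps^2}\Big(\sup_KV+\lambda c_V\Big)+\frac{\vn{h_1}}{1-\eps}+\frac{\vn{h_2}}{1+\eps}-\inf_K\Big(\frac u{1-\eps}+\frac v{1+\eps}\Big).
\end{align*}
In particular, the strict comparison principle holds: there is a constant $C$ such that, for all $\eps>0$,
\begin{equation}\label{eq:strict}
\sup_K(u-v)\leq\eps C+\sup_{K_\eps^*}(h_1-h_2),\qquad K_\eps^*:=\Big\{V\leq\frac{\vn u+\vn v}\eps+\sup_KV\Big\}.
\end{equation}
\end{theorem}

Bellman and Hamilton--Jacobi equations are the cases in which $\Theta_2$, respectively $\Theta$, is a single point.

\begin{remark}[The constants]\label{rem:constants}
In \cite[Theorem 3.1]{DFKN24}, estimate \eqref{eq:main} is printed with the set $K_\eps^*$ and the constant
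\[
C_\eps^*:=\frac{2}{1-\eps^2}\Big(\sup_KV+\lambda c_V\Big)+\frac{\vn{h_1}+\vn{h_2}}{1-\eps}-\inf_K\Big(\frac u{1-\eps}-\frac v{1+\eps}\Big).
\]
That version follows from \eqref{eq:main} if $v\geq0$ on $K$ and $\vn u\leq\vn v$, but it is false in general. Example \ref{ex:sign} shows that the sign in front of $v$ has to be changed. Example \ref{ex:set} shows that, with either sign, this constant does not go with the set $K_\eps^*$. By \eqref{eq:strict}, the set $K_\eps^*$ can be kept at the price of another constant.
\end{remark}

\subsection{Regularity and continuity assumptions}

\begin{assumption}[Regularity of $\bH$]\label{ass:domain}\
\begin{enumerate}[(a)]
\item $\bH$ satisfies the maximum principle, and $C_c^\infty(E)\subseteq\cD(H)$.
\item For $f\in C_c^\infty(E)$ and $\eps\in(0,1)$, both $(1-\eps)f+\eps V$ and $(1+\eps)f-\eps V$ lie in $\cD(\bH)$.
\item For $f\in\cD(\bH)\cap C_+(E)$ and $a\in\bR$, there is $f_a\in\cD(H)$ with $f_a=f$ on $\{f\leq a\}$ and $a<f_a\leq f$ elsewhere. The same holds for $f\in\cD(\bH)\cap C_-(E)$ with all inequalities reversed.
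\end{enumerate}
\end{assumption}

\begin{assumption}[Dependence on the controls]\label{ass:continuity}\
\begin{enumerate}[(a)]
\item $\sup_{\theta\in\Theta}|\bA_\theta f(0)|<\infty$ for each $f\in C_c^\infty(E)$.
\item The map $(\theta,x,p)\mapsto\cB_\theta(x,p)$ is continuous.
\end{enumerate}
\end{assumption}

\begin{remark}[The hypotheses of \cite{DFKN24} imply ours]
Conditions (a)--(d) of Theorem \ref{th:main} are contained in conditions (b)--(e) of \cite[Theorem 3.1]{DFKN24}. The moduli there are upper semi-continuous and vanish at $0$; replace each by $t\mapsto\max_{[0,t]}\omega$ and take the maximum of the three. Assumption \ref{ass:domain} is contained in \cite[Assumption 3.4]{DFKN24}.

Assumption \ref{ass:continuity}(a) follows from the continuity in $\theta$ required in \cite[Assumption 3.5(a)(3)]{DFKN24}. Finally, \cite[Assumption 3.5(b)(2)]{DFKN24} requires $\bB_\theta\Xi_{z_0,p,z_1}(x)$ to be jointly continuous, where $\Xi_{z_0,p,z_1}=\xi_{z_0}+\zeta_{z_0,p}+\xi_{z_1}$. Here $\xi_z\in C^1(E)$ is minimal at $z$, and $\zeta_{z,p}=\ip p{\cdot-z}$ near $z$. Thus $\bB_\theta\Xi_{x,p,x}(x)=\cB_\theta(x,p)$, which gives Assumption \ref{ass:continuity}(b).

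We do not need Isaacs' condition, semi-continuity of $\cI$ in $\theta$, semi-concavity of $V$, or any other compatibility condition.
\end{remark}

\section{Two examples on the constants}\label{sec:examples}

Let $q=\lambda=1$, $K=\{0\}$, $V(x)=x^2$, and $\bB=0$, and let $\Theta$ be a single point. For $r\geq0$, $z\in\bR$, and $\cI\in C_b(\bR)$, consider on $C^2(\bR)$ the operators
\[
\bA f(x)=r\big(f(z)-f(x)\big),\qquad \bH f=\bA f-\cI.
\]
The operator $\widehat\bA g(x_1,x_2)=r(g(z,z)-g(x_1,x_2))$ is a controlled growth coupling, since $\widehat\bA(\alpha\Delta_\bfx)(x_1,x_2)\leq\frac r2\alpha\sigma(\bfx)^2$. The other hypotheses of \cite[Theorem 3.1]{DFKN24} hold as well: use linear and quadratic penalizations, and obtain $f_a$ by composing $f$ with a bounded smooth function. A bounded $w\in C^2(\bR)$ is a sub- and supersolution for $h=w-\bH w$, because $\limsup_n\bA g(x_n)\leq0$ along any maximizing sequence of a bounded $g\in C^2(\bR)$.

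\begin{example}[The sign]\label{ex:sign}
Take $r=0$, $\cI=1$, $u=v=-1$, and $h_1=h_2=0$. Then $c_V=-1$ and $C_\eps^*=-2/(1+\eps)$, so the printed estimate reads $0\leq-2\eps/(1+\eps)$. In contrast, $C_\eps=0$, and \eqref{eq:main} holds with equality.
\end{example}

\begin{example}[The set]\label{ex:set}
Take $r=2$, $z=\sqrt{17}/2$, and $\eps=1/4$. Choose a smooth $u$ with $|u|\leq1$, $u=-1$ on $[-2,2]$, and $u(z)=1$. Let $\cI=2-3u$ and $v=0$. Then $\bH u=u$, so we may take $h_1=0$ and $h_2=\cI$. We have $K_\eps^*=[-2,2]$, and $h_2=\vn{h_2}=5$ on this set. The function $\bH V=\frac{17}2-2x^2-\cI$ has maximum $\frac72$ on $[-2,2]$ and is at most $\frac32$ elsewhere, so $c_V=\frac72$. Therefore
\[
\eps C_\eps^*+\sup_{K_\eps^*}(h_1-h_2)=\frac{28}{15}+\frac53+\frac13-5=-\frac{17}{15}<-1=u(0)-v(0).
\]
\end{example}

\section{Construction of test functions}\label{sec:test}

No operator appears in this section. Let $U_1,U_2\colon E\to\bR$ be upper semi-continuous and tend to $-\infty$ at infinity. Set $M:=\max_E(U_1+U_2)$ and
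\[
\Lambda_\alpha(\bfx):=U_1(x_1)+U_2(x_2)-\frac\alpha2\big(|x_1-y_1|^2+|y_1-y_2|^2+|y_2-x_2|^2\big).
\]
Since $\Lambda_1$ tends to $-\infty$ at infinity, there is a ball $Q=\overline{B_R(0)}$ such that
\begin{equation}\label{eq:Q}
\{\Lambda_\alpha\geq M-1\}\subseteq Q^4\qquad\text{for all }\alpha\geq1.
\end{equation}

\begin{proposition}[Test function construction]\label{prop:test}
For $\alpha>1$ and $\delta\in(0,1)$, there are $\bfx\in Q^4$ and $f_i,g_i\in C_c^\infty(E)$ with $\vn{f_i-g_i}_{C^2}\leq\delta$, $i=1,2$, such that
\begin{enumerate}[(a)]
\item $\Lambda_\alpha(\bfx)\geq M-\delta$;
\item $x_i$ is the unique maximizer of $U_i-f_i$;
\item $(x_1,x_2)$ maximizes $g_1\oplus g_2-\alpha\Delta_\bfx$;
\item $\nabla f_1(x_1)$ and $-\nabla f_2(x_2)$ lie within distance $\delta$ of $\frac\alpha3(x_1-x_2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bfseries Truncated sup-convolutions:}
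Choose $N$ with $\max U_i-N<M-1$ for $i=1,2$, and define
\begin{align*}
F_i(y)&:=\max\Big\{-N,\ \max_{x\in E}\Big(U_i(x)-\frac\alpha2|x-y|^2\Big)\Big\},\\
\Phi(y_1,y_2)&:=F_1(y_1)+F_2(y_2)-\frac\alpha2|y_1-y_2|^2.
\end{align*}
Each $F_i$ equals $-N$ outside a compact set. As a supremum of functions that are semi-convex with constant $\alpha$, it is semi-convex with that constant, and hence continuous. Thus $\Phi$ is semi-convex with constant $3\alpha$. Since $M\leq\max U_1+\max U_2$, we have $-N<\max U_i$, so that $U_i\leq F_i\leq\max U_i$. In particular, $\Phi\geq M$ at some point.

Suppose that $\Phi(y_1,y_2)\geq M-1$. Then $F_i(y_i)>-N$ by the choice of $N$, so there are $x_1,x_2$ with
\begin{equation}\label{eq:xi}
F_i(y_i)=U_i(x_i)-\frac\alpha2|x_i-y_i|^2,\qquad \Lambda_\alpha(\bfx)=\Phi(y_1,y_2).
\end{equation}
By \eqref{eq:Q}, this forces $\bfx\in Q^4$.

\smallskip
{\bfseries The tilt:}
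The vector field $\ell_*:=(R+1)\ell(\cdot/(R+1))$ is the identity on $B_{R+1}(0)$. Choose $r\in(0,\delta)$ such that $\vn{\ip e{\ell_*}}_{C^2}\leq\delta/4$ for all $e\in E$ with $|e|<r$. For $p=(p_1,p_2)\in E^2$ with $|p|<r$, let
\[
\Phi_p(y_1,y_2):=\Phi(y_1,y_2)+\ip{p_1}{\ell_*(y_1)}+\ip{p_2}{\ell_*(y_2)}.
\]
The closed set $\{\Phi_p\geq M-\delta/2\}$ is non-empty and contained in $\{\Phi\geq M-\delta\}\subseteq Q^2$. Hence $\Phi_p$ has a maximizer $w_p\in Q^2$ with $\Phi(w_p)\geq M-\delta$.

On the set $B_{R+1}(0)\times B_{R+1}(0)$, which contains $B_1(w_p)$, we have $\Phi_p=\Phi+\ip p\cdot$. By Lemma \ref{lem:jensen}, the points $w_p$ do not form a null set. Alexandrov's theorem therefore gives a $p$ such that, writing $w_p=(y_1,y_2)$, each $F_i$ is twice differentiable at $y_i$. Fix this $p$ and choose $x_1,x_2$ as in \eqref{eq:xi}. Then (a) holds.

\smallskip
{\bfseries Smoothing:}
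Let $\eta:=\delta/(4\vn\rho_{C^2})$. Lemma \ref{lem:smooth} provides $\phi_i\in C_c^\infty(E)$ with
\begin{equation}\label{eq:squeeze}
\phi_i(a)\leq F_i(y_i+a)\leq\phi_i(a)+\eta\rho(a),\qquad a\in E.
\end{equation}
Define $f_i$ and $g_i$ by
\[
f_i(x_i+a):=\phi_i(a)+2\eta\rho(a),\qquad g_i(x_i+a):=\phi_i(a)+\ip{p_i}{\ell_*(y_i+a)}.
\]
Then $\vn{f_i-g_i}_{C^2}\leq\delta$.

\smallskip
{\bfseries Proof of (b) and (c):}
By the definition of $F_i$ and the upper bound in \eqref{eq:squeeze},
\[
U_i(x_i+a)-\frac\alpha2|x_i-y_i|^2\leq F_i(y_i+a)\leq f_i(x_i+a)-\eta\rho(a),
\]
with equality throughout at $a=0$. As $\rho(a)>0$ for $a\neq0$, this is (b). By the lower bound in \eqref{eq:squeeze},
\[
(g_1\oplus g_2-\alpha\Delta_\bfx)(x_1+a_1,x_2+a_2)\leq\Phi_p(y_1+a_1,y_2+a_2)\leq\Phi_p(y_1,y_2),
\]
with equality throughout at $a_1=a_2=0$. This is (c).

\smallskip
{\bfseries Proof of (d):}
The function $F_i+\frac\alpha2|x_i-\cdot|^2$ is minimal at $y_i$. Together with \eqref{eq:squeeze}, this gives $\nabla f_i(x_i)=\nabla F_i(y_i)=\alpha(x_i-y_i)$. The condition $\nabla\Phi_p(y_1,y_2)=0$ now reads
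\begin{align*}
\nabla f_1(x_1)&=\alpha(x_1-y_1)=\alpha(y_1-y_2)-p_1,\\
-\nabla f_2(x_2)&=\alpha(y_2-x_2)=\alpha(y_1-y_2)+p_2.
\end{align*}
These two vectors and $\alpha(y_1-y_2)$ add up to $\alpha(x_1-x_2)$. Hence they differ from $\frac\alpha3(x_1-x_2)$ by $-\frac13(2p_1+p_2)$ and $\frac13(p_1+2p_2)$, respectively, and both differences have norm at most $|p|<\delta$.
\end{proof}

\section{Proof of the strict comparison principle}\label{sec:proof}

We work under the hypotheses of Theorem \ref{th:main}. Fix $\eps\in(0,1)$ and set
\begin{equation}\label{eq:U}
U_1:=\frac{u-\eps V}{1-\eps},\qquad U_2:=-\frac{v+\eps V}{1+\eps}.
\end{equation}
Both functions are upper semi-continuous and tend to $-\infty$ at infinity.

\subsection{Two lemmas on the Hamiltonian}
The first lemma turns the equations for $u$ and $v$ into pointwise inequalities at test functions for $U_1$ and $U_2$.

\begin{lemma}\label{lem:lyapunov}
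Let $f\in C_c^\infty(E)$.
\begin{enumerate}[(a)]
\item If $x$ is the unique maximizer of $U_1-f$, then
\[
u(x)-h_1(x)\leq\lambda(1-\eps)Hf(x)+\lambda\eps c_V.
\]
\item If $x$ is the unique maximizer of $U_2-f$, then
\[
v(x)-h_2(x)\geq\lambda(1+\eps)H(-f)(x)-\lambda\eps c_V.
\]
\end{enumerate}
\end{lemma}

The second lemma allows us to exchange the functions $f_i$ and $g_i$ of Proposition \ref{prop:test}.

\begin{lemma}\label{lem:C2}
For every closed ball $Q\subseteq E$ centered at $0$, there is a constant $c_Q$ such that
\[
|\bA_\theta f(x)|\leq c_Q\vn f_{C^2}\qquad\text{for all }\theta\in\Theta,\ x\in Q,\ f\in C_c^\infty(E).
\]
\end{lemma}

\subsection{Proof of Lemmas \ref{lem:lyapunov} and \ref{lem:C2}}

\begin{proof}[Proof of Lemma \ref{lem:lyapunov}]
For (a), let $\psi:=(1-\eps)f+\eps V\in\cD(\bH)\cap C_+(E)$. Then $x$ is the unique maximizer of $u-\psi=(1-\eps)(U_1-f)$. Take $a>\psi(x)+2\vn u$ and $\psi_a$ as in Assumption \ref{ass:domain}(c). On the compact set $\{\psi\leq a\}$ we have $\psi_a=\psi$, and outside it
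\[
u-\psi_a\leq\vn u-a<u(x)-\psi(x).
\]
By upper semi-continuity, every maximizing sequence of $u-\psi_a$ thus satisfies $x_n\to x$, and then also $u(x_n)\to u(x)$. Since $x$ maximizes $\psi_a-\psi$, Definition \ref{def:viscosity} and the maximum principle give
\[
u(x)-h_1(x)\leq\lambda H\psi_a(x)\leq\lambda\bH\psi(x).
\]
Linearity of $\bA_\theta$ and convexity of $\cB_\theta$ yield $\bL_\theta\psi\leq(1-\eps)\bL_\theta f+\eps c_V$ for every $\theta$. Taking $\sup_{\theta_1}\inf_{\theta_2}$ proves (a).

For (b), let $\psi:=-(1+\eps)f-\eps V\in\cD(\bH)\cap C_-(E)$. Now $x$ is the unique minimizer of $v-\psi=-(1+\eps)(U_2-f)$, and the same truncation argument gives $v(x)-h_2(x)\geq\lambda\bH\psi(x)$. Since $-f=\frac1{1+\eps}\psi+\frac\eps{1+\eps}V$, we have $(1+\eps)\bL_\theta(-f)\leq\bL_\theta\psi+\eps c_V$. Taking $\sup_{\theta_1}\inf_{\theta_2}$ proves (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:C2}]
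We may assume that $Q$ has radius $R\geq1$. By linearity, it suffices to bound $\bA_\theta f(x)$ from above when $\vn f_{C^2}\leq1$. Let $p:=\nabla f(x)$ and $g:=-\ip p\ell-5\rho$. We claim that, for all $a,b\in E$,
\begin{equation}\label{eq:claim}
f(x+a)-f(x)+g(b)\leq\ip p{a-b}+|a-b|^2=\Big|a-b+\frac p2\Big|^2-\frac{|p|^2}4.
\end{equation}
For $|b|\leq1$, this follows from $f(x+a)-f(x)\leq\ip pa+\frac12|a|^2$ and $\frac12|a|^2\leq|a-b|^2+|b|^2$. For $|b|>1$, the left-hand side is at most $2+2-5=-1$, while the right-hand side is at least $-\frac14$.

Equality holds in \eqref{eq:claim} at $a=b=0$. Hence $(x,0)$ maximizes $f\oplus g-2\Delta_\bfx$ for $\bfx=(x,p/2,0,0)\in Q^4$. As $\sigma(\bfx)\leq R+1$, inequality \eqref{eq:coupling} gives
\[
\bA_\theta f(x)\leq\omega_Q\big(2(R+1)^2+R+1\big)+\sum_{j=1}^q|\bA_\theta\ell_j(0)|+5|\bA_\theta\rho(0)|.
\]
The right-hand side is bounded in $\theta$ by Assumption \ref{ass:continuity}(a).
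\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

\begin{proof}
Let $M$ and $Q=\overline{B_R(0)}$ be as in Section \ref{sec:test} for the functions \eqref{eq:U}. Put
\[
w:=\frac u{1-\eps}-\frac v{1+\eps},\qquad\gamma:=\frac{2\eps}{1-\eps^2},\qquad\text{so that}\quad U_1+U_2=w-\gamma V.
\]

{\bfseries The estimate for fixed $\alpha$:}
Let $\alpha\geq4$ be an integer. By Assumption \ref{ass:continuity}(b), there is $\delta\in(0,1/\alpha]$ such that $|\cB_\theta(x,p)-\cB_\theta(x,p')|\leq1/\alpha$ whenever $\theta\in\Theta$, $x\in Q$, $|p|\leq\alpha R$, and $|p-p'|\leq\delta$. Apply Proposition \ref{prop:test} with these $\alpha$ and $\delta$. Write $\sigma=\sigma(\bfx)$ and $m_\alpha:=\omega_Q(\alpha\sigma^2+\sigma)$, and note that $|x_1-x_2|\leq\sigma$. For every $\theta$, we have
\begin{align*}
\bA_\theta f_1(x_1)&\leq\bA_\theta(-f_2)(x_2)+m_\alpha+2c_Q/\alpha,\\
\bB_\theta f_1(x_1)&\leq\bB_\theta(-f_2)(x_2)+m_\alpha+2/\alpha,\\
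-\cI(x_1,\theta)&\leq-\cI(x_2,\theta)+m_\alpha.
\end{align*}
The first line follows from Proposition \ref{prop:test}(c), inequality \eqref{eq:coupling}, and Lemma \ref{lem:C2} applied to $f_i-g_i$. The second follows from Proposition \ref{prop:test}(d), the choice of $\delta$, and \eqref{eq:monotone} with $\alpha/3>1$ in place of $\alpha$. The third is hypothesis (c) of the theorem. Adding the three lines and taking $\sup_{\theta_1}\inf_{\theta_2}$, we find
\[
Hf_1(x_1)\leq H(-f_2)(x_2)+e_\alpha,\qquad e_\alpha:=3m_\alpha+(2c_Q+2)/\alpha.
\]
By Proposition \ref{prop:test}(b) and Lemma \ref{lem:lyapunov}, it follows that
\begin{equation}\label{eq:fixed}
\frac{u(x_1)}{1-\eps}-\frac{v(x_2)}{1+\eps}\leq\frac{h_1(x_1)}{1-\eps}-\frac{h_2(x_2)}{1+\eps}+\gamma\lambda c_V+\lambda e_\alpha.
\end{equation}

{\bfseries The limit $\alpha\to\infty$:}
Proposition \ref{prop:test}(a) and the Cauchy--Schwarz inequality give
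\begin{equation}\label{eq:penalty}
0\leq\frac\alpha6\sigma^2\leq U_1(x_1)+U_2(x_2)-M+\frac1\alpha.
\end{equation}
The right-hand side is bounded above, so $\sigma\to0$. Along a subsequence, $x_1$ and $x_2$ therefore converge to the same point $z\in Q$, and
\[
\limsup_{\alpha\to\infty}\big(U_1(x_1)+U_2(x_2)\big)\leq U_1(z)+U_2(z)\leq M.
\]
Returning to \eqref{eq:penalty}, we obtain $\alpha\sigma^2\to0$ and $U_1(x_1)+U_2(x_2)\to M=w(z)-\gamma V(z)$. Thus $e_\alpha\to0$ and, as $V$ is continuous, the left-hand side of \eqref{eq:fixed} tends to $w(z)$. We conclude that $z$ maximizes $w-\gamma V$ and satisfies
\begin{equation}\label{eq:limit}
w(z)\leq\frac{h_1(z)}{1-\eps}-\frac{h_2(z)}{1+\eps}+\gamma\lambda c_V.
\end{equation}

{\bfseries Conclusion:}
Let $x\in K$. From $w(x)-\gamma V(x)\leq w(z)-\gamma V(z)$ and $V\geq0$, we get
\[
V(z)\leq\frac{2\vn w}\gamma+\sup_KV,\qquad w(x)\leq w(z)+\gamma\sup_KV.
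\]
The first inequality shows that $z\in\widehat K_\eps$. We combine the second with \eqref{eq:limit} and apply the identity
\[
\frac s{1-\eps}-\frac t{1+\eps}=s-t+\eps\Big(\frac s{1-\eps}+\frac t{1+\eps}\Big)
\]
to $(u(x),v(x))$ and to $(h_1(z),h_2(z))$. This yields $u(x)-v(x)\leq\eps C_\eps+h_1(z)-h_2(z)$, which proves \eqref{eq:main}.

For \eqref{eq:strict}, take
\[
C:=3\max\Big\{\sup_{0<t\leq1/2}C_t,\ \vn u+\vn v+\vn{h_1}+\vn{h_2}\Big\}<\infty.
\]
If $\eps>1/3$, the estimate is trivial. If $\eps\leq1/3$, apply \eqref{eq:main} with $t=\eps/(1-\eps)$ in place of $\eps$. Then $t\leq1/2$ and $tC_t\leq\eps C$, and $\widehat K_t\subseteq K_\eps^*$ because $(1+t)/t=1/\eps$.
\end{proof}

\appendix

\section{The linear perturbation}\label{app:jensen}

The following is the form of Jensen's lemma used in Section \ref{sec:test}, cf.\ \cite[Lemma A.3]{CIL92} and \cite{HL13}.

\begin{lemma}\label{lem:jensen}
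Let $\Phi\colon\bR^n\to\bR$ be semi-convex with constant $\kappa\geq1$, let $D\subseteq\bR^n$, and let $r\in(0,1]$. Suppose that, for each $p\in B_r(0)$, the point $w_p$ maximizes $\Phi+\ip p\cdot$ over $D$ and $B_1(w_p)\subseteq D$. Then $\{w_p\mid p\in B_r(0)\}$ is not a Lebesgue null set.
\end{lemma}

\begin{proof}
Write $\Psi_p=\Phi+\ip p\cdot$. Fix $p,p'\in B_r(0)$, and set $w=w_p$, $w'=w_{p'}$, and $k=(p'-p)/(2\kappa)$, so that $w\pm k\in D$. By semi-convexity and maximality,
\begin{align*}
\Psi_p(w+k)+\kappa|k|^2&\geq2\Psi_p(w)-\Psi_p(w-k)\geq\Psi_p(w)\geq\Psi_p(w'),\\
\Psi_{p'}(w')&\geq\Psi_{p'}(w+k).
\end{align*}
When the two lines are added, $\Phi$ cancels and leaves
\[
\ip{p'-p}{w'-w}\geq\ip{p'-p}k-\kappa|k|^2=\frac{|p'-p|^2}{4\kappa}.
\]
Hence $|p'-p|\leq4\kappa|w'-w|$. So $w_p\mapsto p$ is a well-defined Lipschitz map onto $B_r(0)$, and its domain cannot be null.
\end{proof}

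\section{Smoothing at a point of twice differentiability}

\begin{lemma}\label{lem:smooth}
Let $F\in C(E)$ be constant outside a compact set and twice differentiable at $0$. For every $\eta>0$, there is $\phi\in C_c^\infty(E)$ with $\phi\leq F\leq\phi+\eta\rho$.
\end{lemma}

\begin{proof}
Let $T\in C_c^\infty(E)$ agree near $0$ with the second-order Taylor polynomial of $F$. The quotient $G:=(F-T)/\rho$, with $G(0):=0$, is continuous on $E$ and constant outside a compact set. Mollifying it and subtracting $\eta/2$, we obtain $\widetilde G\in C_c^\infty(E)$ with $\widetilde G\leq G\leq\widetilde G+\eta$. Take $\phi:=T+\widetilde G\rho$.
\end{proof}

\end{document}
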